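# Strings in non-commuting constant magnetic fields: the N-twist generating vertex and its normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the generating vertex of disk correlators with $N$ twisted and any number of untwisted states, for branes on $\mathbb R^{2n}$ with an arbitrary constant metric and generic non-commuting constant magnetic fields. We determine its absolute normalization, that is, the modulus of the quantum correlator of non-abelian twist fields. For three branes on $\mathbb R^4$ the result is a product of Barnes and Gamma functions times a $2\times2$ determinant of hypergeometric periods. For self-dual fields only Barnes and Gamma functions remain.

## 1 Introduction and conclusions

Chiral matter in magnetized brane models comes from strings stretched between branes with different field strengths. Its interactions are governed by correlators of twist fields.

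Pesando [1] obtained generating vertices for all amplitudes with two twisted states in arbitrary constant backgrounds. With two twists there is only one monodromy matrix, and it can be diagonalized. The extensions to $N$ twists [2, 3] concern a single plane. The known normalized couplings [4, 5, 6] likewise require commuting monodromies.

For generic fluxes the monodromies do not commute, and the corresponding Yukawa coupling was left open in [7]. For three branes at angles, the classical solution was found for $SU(2)$ monodromies in [8] and for $SO(4)$ monodromies in [9]. Both papers leave the quantum normalization undetermined, because the usual method needs an explicit four-twist solution. We know of no later computation of it.

Our main result is the generating vertex
$$
\big\langle e^{j\cdot X}\big\rangle_N=Z_N\;e^{iP(Y_j)}\;e^{\frac12(j\cdot Y_j)_{\rm reg}} ,\tag{1.1}
$$
together with its normalization
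$$
\|Z_N\|^4=\lambda^{4(N-2)}\,\frac{\rho_1\cdots\rho_N}{\mathcal T\,\det W}.\tag{1.2}
$$
Here $Z_N$ is the plain twist correlator, a Gaussian functional of the Landau labels. The function $Y_j$ is the classical field of the source $j$, and $P(Y_j)$ generates a magnetic translation. The $\rho_t$ are densities of Landau levels, and $\lambda$ is the open string coupling. The matrix $W$ is a Gram matrix of classical solutions, and $\mathcal T$ is the squared modulus of a tau function, normalized in section 4.4. This has the following consequences.

- For any $N$ and any even dimension, the correlators and their normalization reduce to one linear monodromy problem and to quadratures.
- For three branes on $\mathbb R^4$ the normalization is explicit for general $SO(4)$ monodromies, eq. (5.4). No four-twist solution is needed.
- For self-dual fields, that is $SU(2)$ monodromies, it is the product (5.5).

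Our input is the set of standard worldsheet properties listed in section 3.1. We do not construct a path integral measure. We treat the bosonic coordinates in non-compact space and assume that the differences of the field strengths are invertible. The dependence of the phase of $Z_N$ on the positions is determined, but we give no closed form for its constant part.

Several ingredients are borrowed. The use of generating vertices follows [1, 2, 3], and the stress tensor and factorization methods follow [10, 6]. The structure "tau function times period determinant" is familiar for Laplacians on Riemann surfaces [11]. The one-form in (4.6) is twice the real part of the form of [12], which extends that of [13]; see [14] for a related variational formula. The Barnes product (5.1) is known from Painlevé VI [15, 12]. Barnes functions also appear in determinants for spheres with three cone points [16].

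Section 2 describes the background and its classical solutions. Section 3 derives (1.1), and section 4 derives (1.2). Section 5 treats $\mathbb R^4$ and checks the result. The longer computations are in the appendices.

## 2 Open string with $N$ arbitrary constant backgrounds

### 2.1 Boundary conditions

We set $2\pi\alpha'=1$ and use an orthonormal frame for the metric of $\mathbb R^d$, with $d=2n$. The bulk action is $\frac12\int(\nabla X)^2$ on the upper half plane. The twist fields sit at $x_1<\dots<x_{N-1}$ and $x_N=\infty$, with local coordinates $u=z-x_t$ and $u=-1/z$.

The interval $I_t$ from $x_t$ to $x_{t+1}$ lies on brane $t$, with indices taken modulo $N$. This brane carries an antisymmetric matrix $F_t$, the field strength minus the Kalb-Ramond field. On $I_t$,
$$
\partial_yX=iF_t\,\partial_xX\quad\Longleftrightarrow\quad\bar\partial X=R_t\,\partial X,\qquad R_t=\frac{1-F_t}{1+F_t}\in SO(d).\tag{2.1}
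$$
We assume that $F_s-F_t$ is invertible for all $s\ne t$, and define
$$
B_t=F_{t-1}-F_t,\qquad M_t=R_{t-1}^{-1}R_t=e^{2\pi i\nu_t}.
$$
Since $R_t-R_{t-1}=2(1+F_t)^{-1}B_t(1+F_{t-1})^{-1}$, the matrix $M_t$ has no eigenvalue $1$. We take $\nu_t$ Hermitian with spectrum in $(0,1)$. Reality of $M_t$ gives $\nu_t^T=1-\nu_t$, and hence ${\rm Tr}\,\nu_t=n$.

The ground states at $x_t$ have weight $h_t=\frac14{\rm Tr}\,\nu_t(1-\nu_t)$. They form the Landau space $\mathcal L_t$, the irreducible representation of $[q_t^i,q_t^j]=i(B_t^{-1})^{ij}$ [1]. Their momentum and their number per unit volume are
$$
p_t=-B_tq_t,\qquad[p_t^i,p_t^j]=-iB_t^{ij},\qquad\rho_t=\frac{|{\rm Pf}\,B_t|}{(2\pi)^n}.
$$

### 2.2 The monodromy problem

By a *section* we mean a $\mathbb C^d$-valued function on the two half planes whose boundary values obey $\omega_-=R_t\,\omega_+$ on $I_t$. By the Birkhoff-Grothendieck theorem there is an invertible matrix $\Phi(z)$ of holomorphic sections such that
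$$
\Phi=u^{\nu_t}C_t(z)\ \ \text{near }x_t\ (t<N),\qquad\Phi=u^{\nu_N}C_N\,z^{m}\ \ \text{near }\infty.\tag{2.2}
$$
The $C_t$ are holomorphic and invertible at $u=0$, and $m={\rm diag}(m_a)$ has integer entries. We normalize $|\det\Phi|=\prod_{t<N}|z-x_t|^n$. Comparison at infinity gives $\sum_am_a=nN$.

A column with $m_a\le0$ would have a subharmonic norm vanishing at every twist point, which is impossible. Hence $m_a\ge1$. The matrix $\Phi^{-T}\prod_{t<N}(z-x_t)$ satisfies (2.2) with $m\to N-m$, so also $m_a\le N-1$. For $N=3$, therefore, $n$ of the $m_a$ equal $1$ and $n$ equal $2$.

### 2.3 Classical solutions

Let $Y$ be a complex harmonic function obeying (2.1). Setting $\omega(z)=\partial Y$ and $\omega(\bar z)=\bar\partial Y$ gives a holomorphic section. The energy of $Y$ is finite exactly when $\omega$ is square integrable. By (2.2), a basis of such sections is
$$
\omega_{(a,k)}=z^k\,\Phi^{-T}\mathbf e_a,\qquad0\le k\le m_a-2 .\tag{2.3}
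$$
There are $g=n(N-2)$ of them. Their Gram matrix is
$$
W_{\alpha\beta}=\frac2\pi\int_{\mathbb C}d^2z\;\omega_\alpha^\dagger\omega_\beta,\qquad d^2z=dx\,dy.\tag{2.4}
$$

Green's formula gives $\int\nabla Y\cdot\nabla Y'=-i\sum_t\int_{I_t}Y^TF_t\,dY'$. First antisymmetrize this in $Y$ and $Y'$. Then apply it to the pair $\bar Y,Y$ and take the real part. The two results are
$$
\sum_tY(x_t)^TB_tY'(x_t)=0,\qquad-i\sum_tY(x_t)^\dagger B_tY(x_t)=2\int|\nabla Y|^2 .\tag{2.5}
$$

For a source we solve $-\nabla^2Y_j=j$ with the same boundary conditions and with finite energy near the twist points. For $j=v\,\delta_w$ a solution is
$$
Y_j(z,\bar z)=-\frac1{4\pi}\sum_{z'=z,\bar z}\ \sum_{w'=w,\bar w}\int_{x_1}^{z'}dy\;\frac{\Phi(y)^{-T}\Phi(w')^T}{y-w'}\,v ,\tag{2.6}
$$
where the two paths are mirror images. Indeed, the integrand is a section with the required poles. It is square integrable at the finite twist points by (2.2), and at infinity because $m_a\ge1$. Other sources follow by superposition, differentiation, and moving $w$ to the boundary.

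## 3 The generating vertex

### 3.1 Consistency conditions

Let $\langle O\rangle_N$ be the correlator of $O$ with $N$ twist ground states whose Landau labels are left open. It is a linear functional on $\bigotimes_t\mathcal L_t$. We write
$$
Z_N=\langle1\rangle_N,\qquad j\cdot X=\int j^TX,\qquad P(Y)=\sum_tY(x_t)\cdot p_t .
$$
We assume that these correlators exist for all backgrounds of section 2.1, that $Z_N\neq0$, and that the following conditions hold.

1. **Ward identity.** If $\delta_Y$ is the variation under $X\to X+Y$, then
$$
\langle(j\cdot X)\,O\rangle_N=\langle\delta_{Y_j}O\rangle_N+i\langle O\rangle_N\,P(Y_j).\tag{3.1}
$$
2. **Conformal invariance.** The correlators are Möbius covariant, and $\partial_{x_t}Z_N={\rm Res}_{x_t}\langle T\rangle_N$ with $T=-2\pi:\!\partial X\cdot\partial X\!:$.
3. **Factorization.** Two-point functions have unit normalization. When two adjacent twists approach to a distance $\xi\to0$, $Z_N$ behaves as a power of $\xi$ times $Z_{N-1}\circ Z_3$, contracted over the intermediate Landau space.
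4. **Hermiticity.** Reflecting the disk and conjugating all states conjugates the correlator.

Eq. (3.1) is the Schwinger-Dyson equation for the shift by $Y_j$. Its last term is the charge on small half circles around the twist points. There the constant term of $Y_j$ pairs with $p_t$, while its positive powers of $u$ pair with annihilators.

### 3.2 The plain twist correlator

For $j=0$ and $O=1$, eq. (3.1) says that $Z_NP(Y)=0$ for every classical solution $Y$. By (2.5),
$$
[P(Y),P(Y')]=0,\qquad[P(Y)^\dagger,P(Y)]=2\int|\nabla Y|^2 .
$$
The constant solutions give the $d$ components of the total momentum $P_{\rm tot}$. The solutions (2.3) give $g$ creation operators.

The phase space has dimension $dN=2d+2g$. By the Stone-von Neumann theorem, $\bigotimes_t\mathcal L_t$ is therefore the product of $L^2(\mathbb R^d)$ and the Fock space of these $g$ oscillators. The constraints fix $Z_N$ up to a number:
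$$
Z_N^\dagger Z_N=\|Z_N\|^2\,(2\pi)^d\delta^d(P_{\rm tot})\otimes|0\rangle\langle0| .\tag{3.2}
$$
This equation defines $\|Z_N\|^2$. It is the sum of $|Z_N|^2$ over all Landau labels, per unit volume. We write $(\cdot,\cdot)$ for the corresponding scalar product, linear in its first argument.

### 3.3 The generic vertex

Untwisted open and closed string vertices are generated by $e^{j\cdot X}$, with $j$ a sum of derivatives of delta functions.

Excited twisted states are generated in the same way. Their creation operators are the modes $\oint du\,u^{-k-\nu_t}\partial X$, $k\ge0$, of the doubled field. They thus correspond to sources on small half circles around $x_t$.

Let $(j\cdot Y_j)_{\rm reg}$ be $j\cdot Y_j$ with two prescriptions:

- For each untwisted vertex, subtract the self-contraction that defines its normal ordering.
- For each twisted source, evaluate the self-contraction on two nested half circles. Their order is immaterial, because creation operators commute.

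Applying (3.1) to $f(s)=\langle e^{s\,j\cdot X}\rangle_N$ gives
$$
f'(s)=f(s)\big[\,s\,(j\cdot Y_j)_{\rm reg}+iP(Y_j)\big],\qquad f(0)=Z_N .
$$
The solution at $s=1$ is (1.1).

As an example take $N=2$, so that $\Phi=z^\nu$, and put $\mathcal E=1+F_1$. For boundary points $0<x<x'$, the kernel in (2.6) is
$$
2\alpha'\,\mathcal E^{-1}\sum_{k\ge0}\frac{(x/x')^{k+\nu}}{k+\nu}\;\mathcal E^{-T}.
$$
For a tachyon of momentum $k$ at $x$, the last factor of (1.1) becomes
$$
\exp\big\{\alpha'\,k^T\mathcal E^{-1}\,[\psi(\nu)-\psi(1)-\ln x]\,\mathcal E^{-T}k\big\},
$$
where $\psi$ is the digamma function. This is the factor found in [1], including the stringy form factor.

## 4 The normalization

We construct a function $D_N$ that has the same position dependence and factorization as $\|Z_N\|^{-4}$. We then show that these properties leave only one free constant.

### 4.1 Dependence on the positions

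Let $\hat\omega_\alpha$ be a basis of the sections (2.3) with $\int\hat\omega_\alpha^\dagger\hat\omega_\beta=\delta_{\alpha\beta}$. Define
$$
S(z,w)=\Phi(z)\left[\frac{\Phi(w)^{-1}}{z-w}-\sum_\alpha\int d^2y\,\frac{\Phi(y)^{-1}\,\overline{\hat\omega_\alpha(y)}}{z-y}\;\hat\omega_\alpha(w)^T\right],\qquad L=-\partial_zS .\tag{4.1}
$$
As a function of $z$, $S$ is a section that vanishes at all twist points. At the finite points this follows from (2.2). At infinity, completeness of the $\hat\omega_\alpha$ cancels the terms $z^{-k-1}$ with $k\le m_a-2$ in row $a$ of the bracket. Away from $z=w$,
$$
dS=-L\,dz-\pi\sum_\alpha\overline{\hat\omega_\alpha(z)}\,\hat\omega_\alpha(w)^T\,d\bar z .
$$
Thus $L$ is holomorphic, is square integrable near the twist points, and has the singularity $(z-w)^{-2}$. It follows that $-Lv/4\pi$ is the doubled derivative of a solution $Y_j$ for the source $j\cdot X=v\cdot\partial X(w)$.

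For any solution, $Y(x_{t+1})-Y(x_t)=(1+R_t)\int_{I_t}\omega_+$, and $R_t$ is real. Since $\int_{I_t}dS=0$, we can choose the additive constant so that $Y_j(x_t)=\overline{Y'(x_t)}$ for all $t$, where $Y'$ is a sourceless solution. Then $P(Y_j)=P(Y')^\dagger$ annihilates $Z_N^\dagger$.

The last term of (3.1) therefore drops out of the scalar product with $Z_N$. Condition 2 gives
$$
\frac{(\partial_{x_t}Z_N,Z_N)}{\|Z_N\|^2}=\frac12\,{\rm Res}_{z=x_t}{\rm Tr}\,L_{\rm reg}(z),\qquad L_{\rm reg}(z)=\lim_{w\to z}\Big[L-\frac1{(z-w)^2}\Big].\tag{4.2}
$$
Together with (3.2), this fixes the position dependence of both the modulus and the phase.

### 4.2 The comparison function

Let $D_N>0$ be the regularized determinant of the Laplacian acting on sections over the doubled disk. Appendix A defines it for any choice of $R_t\in SO(d)$ with all $M_t-1$ invertible, and derives the following properties.

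**(a)** The holomorphic derivative with respect to a position is
$$
\partial_{x_t}\ln D_N=-{\rm Res}_{x_t}{\rm Tr}\,L_{\rm reg}.\tag{4.3}
$$

**(b)** When two adjacent twists approach to a distance $\xi\to0$,
$$
D_N=\xi^{\rm const}\,D_3\,D_{N-1}\,(1+o(1)).\tag{4.4}
$$

**(c)** With its points at $0,1,\infty$, $D_3$ is symmetric under all permutations of the three branes.

### 4.3 Uniqueness

Consider
$$
r_N=\frac{\|Z_N\|^4\,D_N}{\rho_1\cdots\rho_N}.
$$
By (4.2) and (4.3), $r_N$ does not depend on the positions.

Regard $Z_3$ as a map from two Landau spaces to the intermediate one, whose density is $\rho$. This map commutes with translations, so Schur's lemma makes $Z_3Z_3^\dagger$ a multiple of the identity. Its trace per unit volume shows that the multiple is $\|Z_3\|^2/\rho$. Hence
$$
\|Z_{N-1}\circ Z_3\|^2=\|Z_{N-1}\|^2\,\|Z_3\|^2/\rho .
$$
For Gaussians of the form (3.2), convergence of matrix elements to a non-zero Gaussian implies convergence of the norms. Condition 3 and (4.4) therefore give
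$$
r_N=r_3\,r_{N-1}.\tag{4.5}
$$
The powers of $\xi$ must cancel, because $r_N$ is constant.

By conditions 2 and 4 and property (c), $r_3$ is a symmetric function of the three branes. Take four branes, and let $r^{(i)}$ be $r_3$ for the triple that omits brane $i$. The two channels of (4.5) give $r^{(1)}r^{(3)}=r^{(2)}r^{(4)}$.

The four branes can be placed on the boundary in any order, so we also have $r^{(1)}r^{(2)}=r^{(3)}r^{(4)}$. Multiplying the two relations and using positivity gives $r^{(1)}=r^{(4)}$.

Thus $r_3$ is unchanged when one brane is replaced by any other admissible brane. Any two triples can be turned into a common generic triple by three such replacements each. So $r_3$ is a constant $\lambda^4$, and $r_N=\lambda^{4(N-2)}$. With $\mathcal T=D_N/\det W$, this is (1.2).

### 4.4 The function $\mathcal T$

Wherever $m$ is constant, appendix A gives
$$
d\ln\mathcal T=2\,{\rm Re}\sum_{t=1}^N{\rm Tr}\big(\nu_t\,dC_t\,C_t^{-1}\big)\Big|_{z=x_t}.\tag{4.6}
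$$
Here $d$ varies both the positions and the fields, at fixed $z$.

For $N=3$, with the points at $0,1,\infty$, suppose first that the fields split into common planes. Take $\Phi$ diagonal, with entries $z^{\nu_{1,a}}(1-z)^{\nu_{2,a}}$. Then (4.6) vanishes, so $\mathcal T=K^n$ for a universal constant $K$.

We divide $D_N$ by $K^{n(N-2)}$, which preserves (a)–(c) and only redefines $\lambda$. The initial condition is then
$$
\mathcal T=1\quad\text{for three commuting fields, in the diagonal frame.}\tag{4.7}
$$
Every admissible triple is connected to a commuting one (appendix A.4), and $m$ is constant for $N=3$. So (4.6) and (4.7) determine $D_3$ in any dimension. Eqs. (4.3) and (4.4) then determine $D_N$, with one further quadrature per twist.

For one plane, write $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and choose the eigenvalues with $\nu_1+\nu_2+\nu_3=1$. We find
$$
\|Z_3\|^4=\frac{\lambda^4\rho_1\rho_2\rho_3}{2\,\gamma(\nu_1)\gamma(\nu_2)\gamma(\nu_3)} ,\tag{4.8}
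$$
which contains the known abelian factor $\prod_t\gamma(\nu_t)^{-1/4}$ [4, 5]. For $\lambda=1$, its weak field limit is the overlap of three normalized Landau wave functions.

## 5 Stringy Yukawa couplings on $\mathbb R^4$

### 5.1 General fields

Write $R_t=U^L_t\otimes U^R_t$ with $U_t^{L},U_t^R\in SU(2)$. The two factors of $M_t$ have eigenvalues $e^{\pm2\pi ia_t}$ and $e^{\pm2\pi ib_t}$, with $a_t,b_t\in[0,\frac12]$ and $a_t\neq b_t$.

Changing the sign of both factors on one brane reverses the sign of $a_t-b_t$ at two points. Exchanging $L$ and $R$ reverses it at all three. We may therefore assume that $a_t>b_t$ for every $t$.

We take both $SU(2)$ monodromies irreducible; the other cases follow by continuity. With $A=a_1+a_2+a_3$ and $e_t=A-2a_t$, irreducibility means $e_t>0$ and $A<1$. The same conditions hold for $b$.

Let $G$ be the Barnes function and $\ell(x)=\ln|G(1+x)G(1-x)|$. Define
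$$
\ln\mathcal C(a)=\ell(A)+\sum_t\big[\ell(e_t)-\ell(2a_t)\big],\qquad
\mathcal N(a)=\frac{(1-A)\prod_t\gamma(2a_t)}{\gamma(A)^{3/2}\prod_t\gamma(e_t)^{1/2}} .\tag{5.1}
$$
We also need the doublet $f_\theta=(\alpha_1f_-,\beta_1f_+)^T$, where
$$
\begin{aligned}
f_\pm&=z^{\frac12\pm\theta_1}(1-z)^{\frac12-\theta_2}\,{}_2F_1\big(\tfrac12\pm\theta_1-\theta_2+\theta_3,\ \tfrac12\pm\theta_1-\theta_2-\theta_3;\ 1\pm2\theta_1;\ z\big),\\
|\alpha_1\beta_1|&=\frac1{2\theta_1},\qquad
\Big|\frac{\beta_1}{\alpha_1}\Big|^2=\frac{\Gamma(1-2\theta_1)^2}{\Gamma(1+2\theta_1)^2}\prod_{\pm,\pm}\big|\gamma(\tfrac12+\theta_1\pm\theta_2\pm\theta_3)\big| .
\end{aligned}\tag{5.2}
$$
Finally set
$$
f=f_{(\frac12-a_1,\frac12-a_2,\frac12-a_3)},\qquad
\varphi=\frac{f_{(b_1,b_2,\frac12-b_3)}}{\sqrt{z(z-1)}},\qquad
\Phi_R=\big(\varphi,\ z(z-1)\varphi'+b_3z\varphi\big).\tag{5.3}
$$
Integrating (4.6), as done in appendix B.1, gives
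$$
\boxed{\ \|Z_3\|^4=\frac{\lambda^4\,\rho_1\rho_2\rho_3}{\big[\mathcal C(a)\,\mathcal C(b)\,\mathcal N(a)\big]^2\det W},\qquad
W=\frac2\pi\int d^2z\,\frac{|f|^2\;\Phi_R^\dagger\Phi_R}{|z(1-z)|^2}\ }\tag{5.4}
$$
The matrix $W$ is $2\times2$. Eq. (B.3) reduces it to integrals over $(0,1)$ of products of two hypergeometric functions.

### 5.2 Self-dual fields

If all the $F_t$ are self-dual, then $b_t=0$ and $\cos2\pi a_t=\frac14{\rm Tr}\,M_t$. We may take $\Phi_R=1$. The remaining integral is evaluated in appendix B.2, and the result is
$$
\boxed{\ \|Z_3\|^2=\lambda^2\sqrt{\rho_1\rho_2\rho_3}\;\,2^{2A-3}\,\frac{\gamma(A)\,\gamma(A/2)}{\mathcal C(a)}\prod_{t=1}^3\frac{\gamma\big(\frac{1+e_t}2\big)}{\gamma(2a_t)}\ }\tag{5.5}
$$
The factor $\mathcal C$ equals $1$ when some $e_t$ vanishes. For small twists, $\ln\mathcal C=-96\,\zeta(3)\,\mathcal A^2+\dots$, where $\mathcal A$ is the area of the triangle with sides $a_t$. It is thus a stringy correction that starts with the squared commutator of the fields.

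### 5.3 Checks

The constant in (5.4) is fixed at $e_3\to0$, $b\to0$. The following limits are not used to fix it.

**The opposite abelian limit.** As $A\to1$ the monodromies again commute. The identity $\ell(1-x)=\ell(x)-\ln|\gamma(x)|$ gives $\mathcal C\simeq\gamma(A)/\prod_t\gamma(2a_t)$. Eq. (5.5) then reduces to two copies of (4.8) with $\nu_t=a_t$.

**Dihedral monodromy.** Take $(a_1,a_2,a_3)=(a,\frac14,\frac14)$ and $b=0$. The duplication formula gives $\mathcal C=2^{-4a^2}$, so (5.5) predicts
$$
D_3^{1/2}=2^{4a(1-a)}\,\gamma(\tfrac a2)\big/\gamma(\tfrac{1+a}2).
$$
On the cover $w^2=1-z$ this monodromy is abelian, with twists $a,1-a,\frac12,\frac12$ at $w=1,-1,0,\infty$. Up to an $a$-independent constant, $D_3^{1/2}$ is then a product of three factors:

- $|w_1-w_2|^{2a(1-a)}=2^{2a(1-a)}$ from the abelian tau function;
- $2^{2a(1-a)}$ from the Jacobians $|dz/dw|=2$ at $w=\pm1$;
- the Gram integral $\int d^2w\,|w-1|^{-2a}|w+1|^{2a-2}|w|^{-1}=\frac\pi2\,\gamma(\frac a2)/\gamma(\frac{1+a}2)$.

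Their product agrees with the prediction. This tests the Barnes factor along a line of non-abelian configurations.

**Weak fields.** In field theory the coupling is the overlap of three Landau wave functions [17]. Appendix C shows that (5.4) with $\lambda=1$ reproduces its norm for arbitrary non-commuting weak fields.

## A Details on the determinant

### A.1 Definition and variation

The frames $\Phi$ and $\Phi z^{-m}$ define a holomorphic bundle $E=\bigoplus_a\mathcal O(-m_a)$ with the flat metric $H=\Phi^\dagger\Phi$. In each disc $|u|<\varepsilon$ we replace $C_t^\dagger|u|^{2\nu_t}C_t$ by
$$
H=C_t^\dagger\,\chi^{\nu_t}\,C_t,\qquad\chi=\varepsilon^2\chi_1(|u|/\varepsilon).
$$
Here $\ln\chi$ is smooth and subharmonic, and $\chi_1(r)=r^2$ for $r\ge1$. Each twist thus becomes a flux tube.

Choose a worldsheet metric $e^\sigma|dz|^2$ that equals $|du|^2$ on the discs. The operator $\Delta=\bar\partial^\dagger\bar\partial$ on $E$ has no kernel, since $m_a\ge1$. With $\Delta_0$ the scalar Laplacian, define
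$$
Q_N=\det\Delta\,\Big(\frac{\det'\Delta_0}{\rm Area}\Big)^{-d},\qquad D_N=\lim_{\varepsilon\to0}\frac{Q_N}{\prod_tQ_2(\nu_t)^{1/2}} .
$$
The function $Q_2(\nu)$ has its two twists at $0$ and $\infty$.

Let $c=-\pi^{-1}\bar\partial(H^{-1}\partial H)$ and $c_T=-\pi^{-1}\partial\bar\partial\sigma$. Let $W_\varepsilon$ be the Gram matrix (2.4) in the smoothed dual metric, so that $W_\varepsilon\to W$. The anomaly formulas for zeta-regularized determinants [18] give, for variations of $H$ and of $\sigma$ respectively,
$$
\delta\ln\frac{\det\Delta}{\det W_\varepsilon}=-\int d^2z\,{\rm Tr}\big[H^{-1}\delta H\,(c+\tfrac12c_T)\big],\qquad
\delta\ln Q_N=-\frac12\int d^2z\;\delta\sigma\,{\rm Tr}\,c .\tag{A.1}
$$
The curvature $c$ vanishes outside the discs, so $Q_N$ does not depend on $\sigma$ there. Inside a disc, $c=-\mu\,C_t^{-1}\nu_tC_t$, where $\mu=\pi^{-1}\partial\bar\partial\ln\chi$ is a rotationally symmetric probability density. The term in $c$ in the first formula is therefore
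$$
\sum_t\int d^2u\;\mu\,\Big[2\,{\rm Re\,Tr}(\nu_t\,\delta C_t\,C_t^{-1})+{\rm Tr}(\nu_t\delta\nu_t)\ln\chi+{\rm Tr}\,\nu_t^2\;\delta\ln\chi\Big].
$$

By the mean value property, the first term gives (4.6). The second is local and cancels against $Q_2^{1/2}$. The third vanishes by symmetry when a tube is moved. When a radius is changed, it gives a pure power of that radius, which again cancels against $Q_2^{1/2}$. In particular, the limit defining $D_N$ exists.

The term in $c_T$ involves $\delta\ln\det H$. This vanishes when the fields vary, because ${\rm Tr}\,\nu_t=n$ and $|\det\Phi|$ is fixed. When the positions vary, take $c_T$ rotationally symmetric and supported at large $|z|$. The angular average of $\delta\ln|z-x_t|^2$ then vanishes. This proves (4.6).

### A.2 Positions and permutations

The quantity $1/Q_N$ is the normalized partition function of a free complex field with values in $E$. Moving a tube is equivalent to a Beltrami deformation supported in a flat annulus around it. The response is the contour integral of the point-split stress tensor [10].

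The derivative in $w$ of the propagator inverts $\bar\partial$ on the orthogonal complement of its cokernel. This inverse is $S/\pi$, with (4.1) evaluated in the smoothed metric. The stress tensor of the complex field is therefore ${\rm Tr}\,L_{\rm reg}$. The integrals in (4.1) converge on the contour as $\varepsilon\to0$, and we obtain (4.3).

A Möbius map that permutes $0,1,\infty$ changes the local coordinates by $u\to\pm u+O(u^2)$. By (A.1), this changes $\ln Q_3$ by $o(1)$. The reflection $z\to-\bar z$, combined with complex conjugation, is an antiunitary equivalence that reverses the order of the branes. Together these give property (c).

### A.3 Factorization

We use the gluing theorem of [19]. For a surface cut along a circle, $\det\Delta$ equals the product of the two Dirichlet determinants, a constant depending only on the operator near the cut, and $\det(\Lambda_{\rm in}+\Lambda_{\rm out})$. Here $\Lambda_{\rm in}$ and $\Lambda_{\rm out}$ are the Dirichlet-to-Neumann operators of the two pieces.

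Put the colliding twists at $0$ and $\xi$, and cut along $|z|=\sqrt\xi$. Take the metric cylindrical on the neck. Form four spheres by keeping each half or replacing it by a half that contains a single tube with the intermediate monodromy $e^{2\pi i\nu}$.

Up to powers of $\xi$ given by (A.1), these spheres yield $Q_N$, $Q_3$, $Q_{N-1}$ and $Q_2(\nu)$. In the ratio $Q_NQ_2/(Q_3Q_{N-1})$, the Dirichlet determinants and the local constants cancel. The scalar determinants cancel too, because their Weyl anomaly is local.

On the neck the solutions grow or decay as $e^{\pm|k|s}$, with $k\in\mathbb Z+{\rm spec}\,\nu$. None of these $k$ is zero. Since $c\le0$, the operator $\Delta$ is a positive multiple of $\nabla^\dagger\nabla$ plus a non-negative potential. Each Dirichlet-to-Neumann operator is therefore non-negative.

Consequently, the operator that relates the decaying to the growing modes at either end of the neck is a contraction, in the norm weighted by $|k|$. After propagation over a length $l$ to the cut, its trace norm is at most $\sum_ke^{-2l|k|}$. This tends to zero as $\xi\to0$, uniformly in the radii of the tubes.

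All four determinants $\det(\Lambda_{\rm in}+\Lambda_{\rm out})$ thus tend to $\det(2|k|)$. Their ratio tends to $1$, which proves (4.4).

### A.4 Connecting to commuting fields

A common shift of the three fields preserves their differences, so we may set $F_3=0$. After a small perturbation, ${\rm Pf}(F_1-sF_2)$ has simple roots, none equal to $0$ or $1$. The eigenspaces of $F_2^{-1}F_1$ are then two-dimensional and mutually orthogonal for both forms.

A real root gives a real plane. A conjugate pair of roots gives a block $\mathbb C^2$ on which $F_2={\rm Re}\,\Omega$ and $F_1={\rm Re}(s\Omega)$, for a complex symplectic form $\Omega$. We move $s$ to the real axis, avoiding $0$ and $1$, and this block splits into two planes.

Finally, a path of congruences in the connected group $GL^+(d,\mathbb R)$ makes all the planes orthogonal. The differences of the fields stay invertible throughout.

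## B Details on the hypergeometric computations

### B.1 Derivation of (5.4)

The first condition in (5.2) says that $f_\theta$ has a Wronskian of unit modulus. The second follows from Gauss' connection formula on requiring that $|f_\theta|^2$ be single valued at $z=1$; compare [20].

In a suitable unitary basis at each $x_t$, the doublet behaves as $(\alpha_tu^{\frac12-\theta_t},\beta_tu^{\frac12+\theta_t})$, with an extra factor $z$ at infinity. The moduli of $\alpha_t,\beta_t$ follow from (5.2) by permutation. Unitary changes of basis do not affect (4.6).

We use $\ell'(x)=1-2x+x\,(\ln|\gamma|)'(x)$. For $s=\theta_1\pm\theta_2\pm\theta_3$ we have $\sum_ss^2=4\sum_t\theta_t^2$. It follows that
$$
\sum_t\theta_t\,d\ln\Big|\frac{\beta_t}{\alpha_t}\Big|^2=d\ln\Xi,\qquad
\ln\Xi=\sum_s\Big[\ell(\tfrac12-s)-\tfrac12\ln|\gamma(\tfrac12-s)|\Big]-\sum_t\ell(2\theta_t).\tag{B.1}
$$
The summand in the first sum of $\ln\Xi$ is even in $s$.

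Irreducible rank-two monodromies with three singular points are determined by their local eigenvalues. We can therefore take
$$
\Phi=\Phi_L\otimes\Phi_R,\qquad\Phi_L=\big(f,\ z(z-1)f'\big).
$$
The exponents of $\Phi_L$ are $(a_t,1-a_t)$, with $m=(1,2)$. Those of $\Phi_R$ are $\pm b_t$, with $m=0$. Their sums lie in $(0,1)$ because $a_t>b_t$.

Since $|\det\Phi_R|=1$ and its exponents are traceless, (4.6) is twice the sum of the corresponding forms for the two factors. The sections (2.3) give the matrix $W$ of (5.4), up to a unimodular change of basis.

**Left factor.** At each point, up to a constant matrix on the right,
$$
C_t={\rm diag}(\alpha_t,\beta_t)\begin{pmatrix}1&a_t\\1&1-a_t\end{pmatrix}.
$$
The second matrix contributes $d\ln(1-2a_t)$, which cancels $d\ln|\alpha_t\beta_t|$. What remains is $\theta_t\,d\ln|\beta_t/\alpha_t|^2$ with $\theta_t=\frac12-a_t$. Substituting in (B.1) gives $\Xi=\mathcal C(a)\,\mathcal N(a)$.

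**Right factor.** Now $\theta=(b_1,b_2,\frac12-b_3)$. At $0$ and $1$ the exponents are $(-b_t,b_t)$. Up to phases, $C_t$ is ${\rm diag}(\alpha_t,\beta_t)$ times
$$
\begin{pmatrix}1&b_1\\1&-b_1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&b_3-b_2\\1&b_3+b_2\end{pmatrix},
$$
respectively. These two points contribute $\sum_{t=1,2}\theta_t\,d\ln|\beta_t/\alpha_t|^2+2\,db_3$.

At infinity the exponents are $(b_3,-b_3)$, and $C_3$ is triangular with diagonal $(\alpha_3,(2b_3-1)\beta_3)$. It contributes
$$
2b_3\,d\ln|\alpha_3|^2=\theta_3\,d\ln|\beta_3/\alpha_3|^2+d\ln|\alpha_3|^2-2\,db_3 .
$$
The total is $d\ln(\Xi\,|\alpha_3|^2)$. By (5.2),
$$
|\alpha_3|^2=\gamma(2b_3)^{-1}\prod_{\pm,\pm}|\gamma(b_3\pm b_1\pm b_2)|^{1/2},
$$
and hence $\Xi\,|\alpha_3|^2=\mathcal C(b)$.

**The constant.** The domain of $(a,b)$ is convex, so $\mathcal T$ is a single constant times $[\mathcal C(a)\mathcal C(b)\mathcal N(a)]^2$. From (5.1) and (5.2),
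$$
\mathcal N|\alpha_1|^2=\frac{\gamma(2a_2)\,\gamma(2a_3)}{\gamma(A)\,\gamma(e_1)} .\tag{B.2}
$$
Let $e_3\to0$ and $b\to0$. Then $\mathcal N|\alpha_1|^2\to1$ and $\mathcal N|\beta_1|^2\to0$, so $\mathcal N|f|^2\to|z|^{2a_1}|1-z|^{2a_2}$. Both factors $\mathcal C$ tend to $1$. After right multiplication by a unimodular matrix, $\Phi_R\to1$. Comparison with (4.7) shows that the constant is $1$.

### B.2 The Gram matrix and the self-dual case

Continue a square integrable section $\omega$ to the plane cut along $(-\infty,0]$ and $[1,\infty)$. Let $\eta=\int_0^z\omega$ and $\Pi=\eta(1)$. Let $\eta_\pm$ be the limits of $\eta$ at infinity in the two half planes.

The monodromies give $\eta_+=M_1\eta_-$ and $\eta_--\Pi=M_2(\eta_+-\Pi)$. Eliminating $\eta_++\eta_-$ gives
$$
2i\,\Pi=V(\eta_+-\eta_-),\qquad V=\cot\pi\nu_1+\cot\pi\nu_2=2i\,(M_1-1)^{-1}(M_1M_2-1)(M_2-1)^{-1}.
$$
In Stokes' formula $\int|\omega|^2=\frac1{2i}\oint\eta^\dagger d\eta$, the two lips of each cut cancel, except for the term $\Pi^\dagger(\eta_+-\eta_-)$. Therefore
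$$
\int d^2z\,|\omega|^2=\Pi^\dagger V^{-1}\Pi,\qquad\Pi=\int_0^1\omega\,dz .\tag{B.3}
$$

Apply this to $\omega=f/[z(1-z)]$, and write $s_t=\sin\pi a_t$ and $c_t=\cos\pi a_t$. Now $V$ is a traceless $2\times2$ matrix, so $V^{-1}=V/|\det V|$ with $|\det V|=s_3^2/(s_1^2s_2^2)$.

The first component of $\Pi$ is $\alpha_1$ times
$$
B(a_1,a_2)\,{}_3F_2(A-1,e_3,a_1;\,2a_1,a_1+a_2;\,1)=\frac{\sqrt\pi\;\Gamma(a_1)\Gamma(a_1+\frac12)\Gamma(a_2)\Gamma(1-a_2)}{\Gamma(\frac A2)\,\Gamma(1-\frac{e_1}2)\,\Gamma(\frac{1+e_2}2)\,\Gamma(\frac{1+e_3}2)},
$$
where $B$ is the Euler beta function and we used Watson's sum [21]. The second component follows from $a_1\to1-a_1$. Define
$$
J=\frac12\prod_{y=A-1,e_1,e_2,e_3}\big|\gamma(\tfrac y2)\,\gamma(\tfrac{1-y}2)\big|^{1/2},
$$
which is invariant under this replacement and under permutations. The reflection and duplication formulas give
$$
\begin{aligned}
|\Pi_1|^2&=\frac{\pi J}{s_1c_1s_2^2}\,\sin\tfrac{\pi A}2\sin\tfrac{\pi e_1}2\cos\tfrac{\pi e_2}2\cos\tfrac{\pi e_3}2,\\
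|\Pi_2|^2&=\frac{\pi J}{s_1c_1s_2^2}\,\cos\tfrac{\pi A}2\cos\tfrac{\pi e_1}2\sin\tfrac{\pi e_2}2\sin\tfrac{\pi e_3}2 .
\end{aligned}
$$
Hence
$$
\Pi^\dagger\cot(\pi\nu_1)\,\Pi=\frac{c_1}{s_1}\big(|\Pi_1|^2-|\Pi_2|^2\big)=\pi J\,\frac{s_2^2+s_3^2-s_1^2}{2s_1^2s_2^2}.
$$
Adding the same expression with $1\leftrightarrow2$ gives $\Pi^\dagger V\Pi=\pi J\,|\det V|$. So $\int|\omega|^2=\pi J$, and $W=2J\cdot\mathbb 1$. One more use of the duplication formula gives
$$
\mathcal NJ=\frac{2^{2-2A}}{\gamma(A)\,\gamma(A/2)}\prod_t\frac{\gamma(2a_t)}{\gamma(\frac{1+e_t}2)} .
$$
Inserting this in (5.4) proves (5.5).

## C The weak field limit

At leading order $B_t=i\pi(\vec a_t\cdot\vec\sigma\otimes1+1\otimes\vec b_t\cdot\vec\sigma)$, with $\sum_t\vec a_t=\sum_t\vec b_t=0$. Put $K_t=a_t+\vec b_t\cdot\vec\sigma$, so that $\rho_t=\frac14\det K_t$.

In (5.4) we have $\mathcal C\to1$ and, in a suitable frame, $\Phi_R\to1$. The integral is dominated by the twist points. By (B.2),
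$$
\mathcal NW\simeq2\sum_tn_tK_t^{-1},\qquad n_t=\frac{A\,e_t\,a_t}{4a_1a_2a_3}.
$$
For $\lambda=1$ this gives
$$
\|Z_3\|^4\simeq\frac{\rho_1\rho_2\rho_3}{4\det\sum_tn_tK_t^{-1}} .\tag{C.1}
$$

In field theory, $\|Z_3\|^2$ is the integral of the product of three lowest Landau level projectors. Their moduli are $\rho_t\exp(-\frac14x^T|B_t|x)$, with $|B_t|=\sqrt{-B_t^2}$. Their phases cancel because $\sum_tB_t=0$. Thus
$$
\|Z_3\|^4_{\rm FT}=\frac{(4\pi)^4(\rho_1\rho_2\rho_3)^2}{\det\sum_t|B_t|}.\tag{C.2}
$$

Let $\varsigma_t$ be the unit spinor with spin up along $\vec a_t$. Since $a_t>b_t$ and $\sum_tB_t=0$, we have $\sum_t|B_t|=2\pi\sum_t\varsigma_t\varsigma_t^\dagger\otimes K_t$. Jacobi's identity for complementary minors gives
$$
\det\sum_t\varsigma_t\varsigma_t^\dagger\otimes K_t=\Big(\prod_t\det K_t\Big)\det\sum_t|\varsigma_{t+1}\wedge\varsigma_{t+2}|^2K_t^{-1}.
$$
The law of cosines gives $|\varsigma_{t+1}\wedge\varsigma_{t+2}|^2=n_t$. Hence (C.2) equals (C.1).
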